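# Radiation modules and almost split sequences.

Claude

*Autonomous unpublished manuscript*

> A radiation module is a representation of a tree quiver which is built up from a one-dimensional vertex space by attaching pairwise orthogonal smaller modules of the same kind. Such a module has a distinguished tree basis. Ringel has shown that the preprojective modules of a bipartite tree without leaves are radiation modules, as are the indecomposable modules of a Dynkin quiver which have a one-dimensional vertex space. This note gives a short proof of both results. For a brick, the orthogonality is automatic, by a dimension count. For a preprojective module, the smaller modules can be read off from an almost split sequence, which splits once a suitable source is deleted. The argument also allows trees with leaves.

Let $k$ be a field and $Q$ a locally finite quiver. By a module we mean a finite-dimensional representation of $Q$ over $k$. A module $M$ is a *brick* if $\operatorname{End}(M)=k$, and it is *exceptional* if it is indecomposable without self-extensions. Two modules are *orthogonal* if there is no non-zero map between them in either direction. A vertex $x$ is *thin* for $M$ if $\dim M_x=1$. Given bases of the spaces $M_x$, the *coefficient quiver* has the basis vectors as vertices, and one arrow for each non-zero entry of the matrices $M_\alpha$. If it is a tree, one speaks of a *tree basis*.

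Every exceptional module has a tree basis [R3]. In order to single out particular ones, Ringel [R] introduced the radiation modules, extending a construction of Kinser [K]. His main result concerns the preprojective modules of bipartite trees ([R], Propositions 6 and 7). It yields distinguished tree bases for the exceptional modules of the generalized Kronecker quivers. A companion result deals with Dynkin quivers ([R], Proposition 4).

The proof in [R] rests on a structure theorem for restrictions of exceptional modules, which needs several results on extension groups, and on an analysis of the submodules of preprojective modules. The summands of the restrictions are then identified by a second induction, using reflection functors, and a further calculation gives the maps and extensions between them.

We replace these steps by two short lemmas. Lemma 1 shows that orthogonality never has to be checked. This settles the Dynkin case at once, see section 2. Lemma 2 produces the summands in the bipartite case, and the main result, Proposition 3, follows in section 3. For these results we need only Gabriel's theorem and the standard description of a preprojective component. No result of [R] is used. Section 4 derives the applications in the same way as [R].

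## 1. Bricks with a thin vertex.

In sections 1 to 3, the underlying graph of $Q$ is a tree. We write $[x,y]$ for the set of vertices on the path joining $x$ and $y$, and $d(x,y)$ for the length of this path. For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and $N(x)=N(\{x\})$. The module $M^x$ is obtained from $M$ by replacing $M_x$ by $0$. The functor $M\mapsto M^x$ is exact.

By recursion on the dimension, call a pair $(M,x)$ *radial* if $\dim M_x=1$ and
$$M^x=L(1)\oplus\dots\oplus L(m)\qquad(m\ge 0),\tag{1}$$
where each $(L(i),y(i))$ is radial for some neighbor $y(i)$ of $x$. The *radiation modules* of [R] are defined by the same recursion, with two more requirements at every step: $M$ is indecomposable, and the $L(i)$ are pairwise orthogonal.

**Proposition 1.** *Let $(M,x)$ be radial, with a decomposition* (1) *as above. If $M$ is a brick, then the $L(i)$ are pairwise orthogonal bricks and $(M,x)$ is a radiation module.*

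The reason is the following inequality.

**Lemma 1.** *If $M$ is a brick with a thin vertex $x$, then*
$$\dim\operatorname{End}(M^x)\le\sum_{y\in N(x)}\dim M_y.$$

Proof. Send $\phi\in\operatorname{End}(M^x)$ to the family of the maps $\phi_yM_\alpha$, for the arrows $\alpha\colon x\to y$, and $M_\alpha\phi_y$, for the arrows $\alpha\colon y\to x$. Since $\dim M_x=1$, this is a linear map into a space of dimension $\sum_{y\in N(x)}\dim M_y$. An element of its kernel, extended by $0$ on $M_x$, is an endomorphism of $M$. It is a scalar and vanishes at $x$, so it is zero. $\square$

Proof of Proposition 1. By induction, radial modules have connected support. As $Q$ is a tree and $L(i)_x=0$, the module $L(i)$ vanishes at all neighbors of $x$ other than $y(i)$. So Lemma 1 reads $\dim\operatorname{End}(M^x)\le m$. The $m$ projections onto the summands $L(i)$ are linearly independent, thus they span $\operatorname{End}(M^x)$. This says that the $L(i)$ are pairwise orthogonal bricks. By induction on the dimension, the pairs $(L(i),y(i))$ are radiation modules, and therefore so is $(M,x)$. $\square$

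Let us recall how a radiation module $(M,x)$ gets its basis. Choose $0\ne b\in M_x$. The arrow joining $x$ and $y(i)$ induces a map between the lines $M_x$ and $L(i)_{y(i)}$. This map is non-zero, since otherwise $L(i)$ would split off from $M$. Let $b(i)\in L(i)_{y(i)}$ correspond to $b$ under it, and continue with $L(i)$ and $b(i)$.

The coefficient quiver of the resulting *radiation basis* arises from those of the $L(i)$ by joining a new vertex $b$ to each $b(i)$. Hence it is a tree. Being pairwise orthogonal, the $L(i)$ are uniquely determined submodules of $M^x$, so the basis depends only on $b$.

**Remark.** Lemma 1 is the familiar dimension count behind the Tits form, carried out at a single vertex.

## 2. Dynkin quivers.

Let $Q$ be a Dynkin quiver and $q(v)=\sum_x v_x^2-\sum_{x\to y}v_xv_y$ its quadratic form. This form is positive definite. By Gabriel's theorem (see [ARS], Chapter VIII), every indecomposable module $L$ is a brick with $q(\mathbf{dim}\,L)=1$.

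**Proposition 2.** *If $M$ is an indecomposable representation of a Dynkin quiver and $x$ is thin for $M$, then $(M,x)$ is a radiation module.*

Proof. By Proposition 1, it suffices to show that $(M,x)$ is radial. Let $L$ be an indecomposable summand of $M^x$. It is non-zero at some neighbor of $x$, since otherwise it would split off from $M$. On the other hand,
$$0<q\bigl(\mathbf{dim}\,L+\mathbf{dim}\,S(x)\bigr)=2-\sum_{y\in N(x)}\dim L_y,$$
where $S(x)$ is the simple module at $x$. Thus some neighbor $y$ of $x$ is thin for $L$, and $(L,y)$ is radial by induction on the dimension. $\square$

Only the maximal indecomposable module of type $\mathbb E_8$ has no thin vertex. Indeed, if the support of $M$ is of another type, then $\mathbf{dim}\,M$ is bounded by the highest root of the support, and this root has a coordinate $1$. In type $\mathbb E_8$, every sincere positive root except the highest has coordinate $1$ at the end of the long arm (see the tables in [B]).

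**Remark.** For Dynkin quivers with a unique sink, Proposition 2 is also due to Katter, see [KM].

## 3. Bipartite trees.

Now suppose that every vertex of the tree $Q$ is a sink or a source, and that $Q$ is not a (finite) Dynkin quiver. This includes the bipartite trees without leaves considered in [R], since they are infinite.

For a sink $x$, let $P(x,0)=S(x)$. For a source $x$, let $P(x,1)$ be the indecomposable projective module with top $S(x)$. Put $P(x,t+2)=\tau^-P(x,t)$, where $\tau^-$ is the inverse Auslander–Reiten translation. Thus $t$ is even for sinks and odd for sources. These are the indecomposable *preprojective* modules.

We use two standard facts (see [ARS], Chapter VIII, for finite quivers, and [BLP], Section 4, together with [LP], Section 2, for infinite ones). Every $P(x,t)$ is a brick without self-extensions, and for $t\ge2$ there is an almost split sequence
$$0\to P(x,t-2)\to\bigoplus_{z\in N(x)}P(z,t-1)\to P(x,t)\to0.\tag{2}$$
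Since $P(x,t)$ is a factor module of the middle term, induction on $t$ gives
$$P(x,t)_y=0\quad\text{whenever } d(x,y)>t.\tag{3}$$

**Proposition 3.** *If $d(x,y)$ equals $t-1$ or $t$, then $(P(x,t),y)$ is a radiation module.*

We first see what happens to (2) when a source is deleted.

**Lemma 2.** *Let $y$ be a source and $0\to A\to B\to C\to0$ an almost split sequence with $C_y\ne0$. Then $B^y\cong A^y\oplus C^y$.*

Proof. As $y$ is a source and $C_y\neq0$, the module $C^y$ is a proper submodule of $C$. So its inclusion lifts to a map $C^y\to B$. The image vanishes at $y$, hence lies in $B^y$. Thus the exact sequence $0\to A^y\to B^y\to C^y\to0$ splits. $\square$

**Proposition 4.** *If $d(x,y)=t-1$, then $y$ is thin for $P(x,t)$ and*
$$P(x,t)^y\cong\bigoplus_{z\in N([x,y])}P\bigl(z,\,d(y,z)-1\bigr).$$

Proof. By parity, $y$ is a source. For $t=1$ we have $x=y$, and the formula describes the radical of the projective module $P(y,1)$.

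Let $t\ge2$, and let $x'$ be the neighbor of $x$ in $[x,y]$. By (3), the modules $P(x,t-2)$ and $P(z,t-1)$ with $z\ne x'$ which occur in (2) vanish at $y$. Hence $P(x,t)_y\cong P(x',t-1)_y$, and this space is one-dimensional by induction. Lemma 2 now gives
$$P(x,t-2)\oplus P(x,t)^y\;\cong\;P(x',t-1)^y\oplus\bigoplus_{z\in N(x),\ z\ne x'}P(z,t-1).$$
By induction, $P(x',t-1)^y$ is the sum of the modules $P(z,d(y,z)-1)$ with $z\in N([x',y])$. The summand for $z=x$ is $P(x,t-2)$, and we cancel it by the Krull–Remak–Schmidt theorem. What remains is the required sum: $N([x,y])$ arises from $N([x',y])$ by removing $x$ and adding the neighbors $z\ne x'$ of $x$, and these satisfy $d(y,z)-1=t-1$. $\square$

Proof of Proposition 3. Since $M=P(x,t)$ is a brick, it suffices by Proposition 1 to show that $(M,y)$ is radial. We use induction on $t$. For $t=0$, the pair is $(S(x),x)$. Let $t\ge1$.

Suppose that $d(x,y)=t-1$. Each summand in Proposition 4 has the form $P(z,s)$ with $s=d(y,z)-1<t$. The neighbor of $y$ in $[y,z]$ has distance $s$ from $z$, so by induction $P(z,s)$ is radial at this neighbor. Thus $(M,y)$ is radial.

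Suppose that $d(x,y)=t$, and let $y'$ be the neighbor of $y$ in $[x,y]$. Apply the previous case to $y'$. The summand of $M^{y'}$ indexed by $z=y$ is $S(y)$, and by (3) the other summands vanish at $y$. So $y$ is thin for $M$, and $(M^y)^{y'}$ is the sum of these other summands. Hence $(M^y,y')$ is radial, and therefore $(M,y)$ is radial. $\square$

The notion of a radiation module is self-dual, so the corresponding result holds for the preinjective modules. The remaining assertions of [R, Proposition 7] and its corollary follow as well. To compare the notation, note that $d(y,z)-1=t-d(x,z)$ for $z\in N([x,y])$.

**Corollary.** *Let $d(x,y)=t-1$ and $U=\bigoplus_{z\in N([x,y])}P(z,d(y,z)-1)$. There is an exact sequence*
$$0\to U\to P(x,t)\to S(y)\to0.$$
*The summands of $U$, together with $S(y)$, are pairwise orthogonal bricks, and $\operatorname{Ext}^1(U,U)=0$. In the category $\mathcal F$ of modules filtered by these bricks, $P(x,t)\to S(y)$ is a projective cover.*

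Proof. Write $M=P(x,t)$. The sequence comes from Proposition 4. The summands of $U$ are pairwise orthogonal bricks by Proposition 1 and the proof of Proposition 3, and they vanish at $y$.

The map $\operatorname{End}(M)\to\operatorname{Hom}(M,S(y))\cong k$ is onto and $\operatorname{Ext}^1(M,M)=0$, hence $\operatorname{Ext}^1(M,U)=0$. As $S(y)$ is injective, $\operatorname{Ext}^1(M,-)$ vanishes on $\mathcal F$. So $M$ is projective in $\mathcal F$, and being indecomposable it is a projective cover of $S(y)$. Finally, the category of modules is hereditary, so $\operatorname{Ext}^1(U,U)$ is a quotient of $\operatorname{Ext}^1(M,U)=0$. $\square$

**Example.** In the $3$-regular tree, take a path $y,x',x$ with $y$ a source. Let $z_1,z_2$ be the remaining neighbors of $y$, let $z_3$ be that of $x'$, and let $z_4,z_5$ be those of $x$. Then
$$P(x',2)^y\cong P(z_1,0)\oplus P(z_2,0)\oplus P(z_3,1)\oplus P(x,1).$$
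To obtain $P(x,3)^y$, one exchanges the last summand for $P(z_4,2)\oplus P(z_5,2)$. The total dimensions of $P(x',2)$ and $P(x,3)$ are thus $11=1+(1+1+4+4)$ and $29=1+(1+1+4+11+11)$.

**Remark.** The formula in Proposition 4 is Ringel's, and so is the passage from distance $t-1$ to distance $t$. Similar exact sequences for the $3$-regular tree were obtained by Fahr and Ringel [FR], using reflection functors. Splitting arguments like Lemma 2 are well known from one-point extensions and hammocks, see [R1] and [RV]. The contribution of this note is to use the two lemmas in the way shown above.

## 4. The generalized Kronecker quivers and Schofield induction.

Let $K(n)$ be the quiver with two vertices and $n\ge1$ parallel arrows. Its universal cover is the $n$-regular tree with bipartite orientation.

**Proposition 5.** *Every exceptional representation of $K(n)$ is the push-down of a radiation module, and the radiation basis pushes down to a tree basis.*

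Proof. For $n=1$, apply Proposition 2. For $n\ge2$, the exceptional modules are the indecomposable preprojective and preinjective ones (see for example [R4], section 3). The push-down functor preserves indecomposable projectives and commutes with $\tau^-$, see [G]. So the preprojective ones are the push-downs of the modules $P(x,t)$. The cover has vertices at every distance from $x$, thus Proposition 3 applies. The preinjective case is dual. Pushing down changes only the labels of a coefficient quiver. $\square$

The step to arbitrary quivers is that of [R3], and we recall it for completeness. Let $M$ be an exceptional module which is not simple. Schofield's theorem (see [R2], [R3]) provides orthogonal exceptional modules $X,Y$ and an exact sequence
$$0\to Y\otimes k^b\to M\to X\otimes k^a\to0\qquad(a,b\ge1)$$
with the following property. If its class is written as $\sum_{i=1}^e\xi_i\otimes E_i$, with $\xi_1,\dots,\xi_e$ a basis of $\operatorname{Ext}^1(X,Y)$, then the maps $E_i\colon k^a\to k^b$ form an exceptional representation $E$ of $K(e)$.

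By induction, $X$ and $Y$ have tree bases. Since $\operatorname{Ext}^1(X,Y)$ is a quotient of $\bigoplus_{\alpha\colon u\to v}\operatorname{Hom}_k(X_u,Y_v)$, we may choose the $\xi_i$ to be represented by matrix units for these bases. Give $E$ the basis of Proposition 5, and $M$ the tensor product basis. The coefficient quiver of $M$ then arises from the tree of $E$ by replacing each vertex by a copy of the tree of $X$ or of $Y$, and each arrow by a single arrow between the corresponding copies. It is therefore a tree. In this way every exceptional module, including the maximal one of type $\mathbb E_8$, receives a tree basis assembled from radiation bases.

## References

[ARS] M. Auslander, I. Reiten, S. O. Smalø: Representation Theory of Artin Algebras. Cambridge University Press (1995).

[B] N. Bourbaki: Groupes et algèbres de Lie, Chapitres 4, 5 et 6. Hermann (1968).

[BLP] R. Bautista, S. Liu, C. Paquette: Representation theory of strongly locally finite quivers. Proc. London Math. Soc. 106 (2013), 97–162. arXiv:1109.3176.

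[FR] Ph. Fahr, C. M. Ringel: Categorification of the Fibonacci numbers using representations of quivers. J. Integer Sequences 15 (2012), Article 12.2.1.

[G] P. Gabriel: The universal cover of a representation-finite algebra. In: Representations of Algebras. Springer LNM 903 (1981), 68–105.

[K] R. Kinser: Rank functions on rooted tree quivers. Duke Math. J. 152 (2010), 27–92.

[KM] V. Katter, N. Mahrt: Reduced representations of rooted trees. J. Algebra 413 (2014), 41–49.

[LP] S. Liu, C. Paquette: Standard components of a Krull–Schmidt category. arXiv:1208.5032.

[R] C. M. Ringel: Distinguished bases of exceptional modules. In: Algebras, Quivers and Representations. Springer (2013). arXiv:1210.7457.

[R1] C. M. Ringel: Tame algebras and integral quadratic forms. Springer LNM 1099 (1984).

[R2] C. M. Ringel: Exceptional objects in hereditary categories. An. Şt. Univ. Ovidius Constanţa 4 (1996), 150–158.

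[R3] C. M. Ringel: Exceptional modules are tree modules. Lin. Alg. Appl. 275–276 (1998), 471–493.

[R4] C. M. Ringel: Indecomposable representations of the Kronecker quivers. Proc. Amer. Math. Soc. 141 (2013), 115–121.

[RV] C. M. Ringel, D. Vossieck: Hammocks. Proc. London Math. Soc. (3) 54 (1987), 216–246.
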